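# Integer Plane Multiflow Maximisation: An Approximation Scheme and Sharper Gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a polynomial-time approximation scheme for the maximum integer multiflow problem when the supply and demand graphs together form a planar graph. The problem is strongly NP-hard, and the best ratio known so far was $1/(3+\varepsilon)$. The scheme also applies to half-integer multiflows. In addition, we show that every such instance has an integer multiflow of at least one third, and a half-integer multiflow of at least two thirds, of the fractional optimum.

## 1 Introduction

Let $G=(V,E)$ be a *supply graph* with capacities $c:E\to\mathbb Z_+$, and let $H=(V,F)$ be a loopless *demand graph*. A *multiflow* assigns non-negative values to paths of $G$ that join the two ends of a demand edge, so that the total on each $e\in E$ is at most $c(e)$. We write $\nu$, $\nu_{1/2}$ and $\nu^*$ for the largest total value of an integer, a half-integer and an arbitrary multiflow. A *multicut* is a set of supply edges meeting all these paths. The instance is *plane* if $G+H=(V,E\cup F)$ is planar.

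Plane instances go back to Seymour [20]. Computing $\nu$ for them is NP-hard already with unit capacities [15, 8]. The first constant approximation ratios are due to Huang, Mari, Mathieu, Schewior and Vygen [10] and to Garg, Kumar and Sebő [8]. The latter paper proves $\nu\ge\nu^*/4$ and $\nu_{1/2}\ge\nu^*/2$, with the corresponding algorithms, and finds a multicut of capacity at most $8\nu$.

Garg and Kumar [7] lowered this last bound to $4\nu$. Schlomberg, Thiele and Vygen [19] reached the approximation ratio $1/(3+\varepsilon)$, and Schlomberg [17] proved $\nu\ge 9\nu^*/(20+\sqrt{130})\approx0.287\,\nu^*$. To our knowledge these are the best bounds to date; see also the thesis [18], and [6] for wider classes of instances. For minimum multicuts, Klein, Mathieu and Zhou [13] gave an approximation scheme.

Our main result (Section 7, Theorem 5) is that **for every fixed $\varepsilon>0$, an integer multiflow of value at least $(1-\varepsilon)\nu$ can be found in polynomial time.** The proof works in the plane dual and has three steps.

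We first (Section 3, Theorem 1) split the instance into parts, each with a short connected subgraph containing its demand edges. This uses the moat growing of Goemans and Williamson [9], in the spirit of the clustering of Bateni, Hajiaghayi and Marx [4]. For a packing problem, the parts must also be given disjoint shares of the capacity.

Next (Section 4, Theorem 2) we simplify the faces of this subgraph by a variant of Klein's strip decomposition [11], and apply the layering technique of Baker [3] and Klein [12].

The usual spanner argument does not finish the proof, because demand edges have no capacities and their number is not bounded in terms of $\nu$. Instead (Section 5, Theorem 3), a dynamic program guesses where the flow crosses them. Its portals and rounded counters are related to those of Arora [2] and Lampis [14]. An averaging argument shows that all portals of a subproblem can be described with $O(\log n)$ bits.

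Section 6 (Theorem 4) is independent of the scheme and proves $\nu\ge\nu^*/3$ and $\nu_{1/2}\ge 2\nu^*/3$. Section 7 collects the bounds and the questions that remain open.

## 2 Preliminaries

**Flows as families of cuts.** Assume that $G+H$ is connected, and let $\Gamma=(W,E\cup F)$ be its plane dual. An edge and its dual have the same name. For a subgraph or walk $P$ of $\Gamma$, let $c(P)$ be the total capacity of its supply edges. Let $d$ be the distance in $(W,E)$ with lengths $c$.

A vertex set *cuts* the edges having exactly one end in it. It is *good* if it cuts exactly one demand edge. Families of sets are multisets. For a family, $\sigma(u,v)$ is the number of members separating $u$ from $v$, and $\sigma(e)=\sigma(u,v)$ is the *load* of the edge $e=uv$. A *packing* is a family of good sets with $\sigma(e)\le c(e)$ for all $e\in E$; it satisfies $\sigma\le d$.

A flow path together with its demand edge is dual to the cut of a good set. Conversely, the dual of such a cut contains a flow path. Hence $\nu$ is the maximum size of a packing.

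To *close* an edge is to turn it into a supply edge of capacity $0$. This destroys only the members of a packing that cut the edge.

We use two facts from [8].

- A multicut $Q$ with $c(Q)\le8\nu$ can be found in polynomial time. In $\Gamma$, every demand edge lies on a circuit of $F\cup Q$.
- The value $\nu^*$ is attained by a fractional packing with laminar support.

**Small capacities.** An optimal fractional multiflow using at most $|E||F|$ paths can be computed in polynomial time. If $\nu^*\ge|E||F|/\varepsilon$, rounding it down is good enough. Otherwise we truncate the capacities at $\lceil|E||F|/\varepsilon\rceil$ and subdivide the supply edges of $\Gamma$. So we assume $c(e)\in\{0,1\}$. Let $n$ be an upper bound on the number of edges of $\Gamma$; then $\nu\le n$.

**Uncrossing and repairing.** Let $X\subseteq W$ contain the ends of all demand edges. Two subsets $A,B$ of $X$ *cross* if $A\cap B$, $A\setminus B$, $B\setminus A$ and $X\setminus(A\cup B)$ are all nonempty. If $A$ and $B$ are good, then by parity and submodularity either $A\cap B$ and $A\cup B$ are both good, or $A\setminus B$ and $B\setminus A$ are. Replacing a crossing pair accordingly increases no $\sigma(u,v)$ and decreases their sum. So any family of good sets can be made cross-free in polynomial time.

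A cross-free family is represented by a tree $T$ with one edge per member, and a map $\varphi:X\to V(T)$ with $d_T(\varphi(u),\varphi(v))=\sigma(u,v)$.

**Lemma 1.** *Let $0<\eta\le1/6$, and let $\mathcal S$ be a family of good subsets of $X$ with $\sigma(u,v)\le(1+\eta)d(u,v)$ for all $u,v\in X$. Then a packing of size at least $(1-6\eta)|\mathcal S|$ can be found in polynomial time.*

*Proof.* Uncross $\mathcal S$ and root its tree. Put $k=\lfloor1/(3\eta)\rfloor$. Classify the tree edges by their depth modulo $k$, and contract the smallest class. This loses at most $6\eta|\mathcal S|$ members.

We check that now $\sigma\le d$ on $X$. If $d(u,v)<1/\eta$, this held already, by integrality. Otherwise, note that a tree path with $s$ edges loses at least $s/k-2$ of them. So the new value of $\sigma(u,v)$ is at most $(1+\eta)(1-3\eta)d(u,v)+2\le d(u,v)$.

Extend $\varphi$ to $W$ one vertex $w$ at a time. For the vertices $x$ already mapped, the balls of $T$ with centre $\varphi(x)$ and radius $d(x,w)$ intersect pairwise. By the Helly property of subtrees they have a common vertex, which we take as $\varphi(w)$. In the end, the edges of $T$ define good subsets of $W$ with $\sigma\le d$. ∎

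## 3 From a Multicut to Connected Skeletons

A *skeleton* is a connected subgraph $M$ of $\Gamma$ such that every demand edge lies on a circuit of $M$. A good set that cuts the demand edge of a circuit also cuts one of its supply edges, so $\nu\le c(M)$. We now reduce the problem to instances with short skeletons.

**Theorem 1.** *Let $K=1/\varepsilon\ge18$ be a fixed integer. By closing edges, one can construct in polynomial time instances $I_1,\dots,I_p$, with capacities $c_i$ and skeletons $M_i$, such that each edge has positive capacity in at most one $I_i$, and*
$$\sum_i c_i(M_i)=O(\varepsilon^{-2})\,\nu,\qquad \sum_i\nu(I_i)\ge(1-18\varepsilon)\,\nu .$$

Take the multicut $Q$ of Section 2. A *core* is a component $A$ of $(W,F\cup Q)$ containing a demand edge, and its *weight* is $q(A)=c(A)$. At most $q(A)$ members of a packing have their demand edge in $A$. We close the demand edges of cores of weight $0$ and no longer count these as cores.

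Let $\bar c$ and $\bar d$ denote length and distance when all edges of cores have length $0$. For a set $\mathcal A$ of cores and a subgraph $L$, let $q_{\mathcal A}(L)$ be the total weight of the cores of $\mathcal A$ meeting $L$. The next lemma is a discrete form of the algorithm of [9].

**Lemma 2.** *Given $\mathcal A$, a nonempty set $Y\subseteq W$ and an integer $\lambda\ge1$, one can find in polynomial time one of the following.*

*(a) A connected subgraph $L$ meeting $Y$, with $q_{\mathcal A}(L)>0$ and $\bar c(L)\le4\lambda\, q_{\mathcal A}(L)$.*

*(b) For each $A\in\mathcal A$, a list of $q(A)$ subsets of $\mathcal A$ containing $A$, called moats. Over all lists, at most $\bar d(A,B)/\lambda$ moats separate any two cores $A,B$, and at most $\bar d(A,Y)/\lambda$ moats contain $A$.*

*In case (b), every connected subgraph $L$ meeting $Y$ satisfies $\bar c(L)\ge\lambda\, q_{\mathcal A}(L)$.*

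*Proof.* Give the complete graph on $\mathcal A\cup\{Y\}$ the capacities $\lfloor\bar d/\lambda\rfloor$. The load of an edge is the number of moats chosen so far that separate its ends. The edge is *tight* if its load is at least its capacity minus $1$. We maintain a forest of tight edges, whose components in $\mathcal A$ are called *clusters*, and repeat the following.

1. Merge clusters along tight edges as long as possible.
2. If a tight edge joins a cluster to $Y$, add it to the forest and stop.
3. Call a cluster *active* if one of its cores has an incomplete list. If none is active, output (b). Otherwise perform a *round*: append each active cluster to one incomplete list of a core in it.

A round adds at most $2$ to the load of a non-tight edge and nothing to a tight one. So the capacities are respected.

Suppose that we stop in step 2, and let $T$ be the tree containing $Y$. Call a set *spent* if it was an inactive cluster in some round. While some spent set is left by exactly one edge of $T$, delete it from $T$. At least one core survives. This is clear if there was no round. Otherwise, the edge to $Y$ became tight through a cluster active in the last round, and that cluster has a core lying in no spent set.

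In each round, the clusters meeting the final $T$ form a tree together with the leaf $Y$, and the inactive ones have degree at least $2$. The active ones therefore have average degree at most $2$. Hence the total load on $T$ is at most twice the number of moats meeting $T$.

The moats listed for a deleted core lie inside the spent set deleted with it. So at most $q(T)$ moats meet $T$, where $q(T)$ is the weight of its cores. Moreover, $T$ has at most $q(T)$ edges, and each has $\bar d\le\lambda(\text{load}+2)$. The cores of $T$, joined by shortest paths along its edges, give (a).

For the last assertion, walk around a spanning tree of $L$, starting in $Y$. This walk enters and leaves every moat listed for a core that meets $L$. Thus $2\bar c(L)\ge2\lambda\, q_{\mathcal A}(L)$. ∎

*Proof of Theorem 1.* Put $K'=17K(K+1)$.

**Groups.** We partition the cores into groups $\mathcal A_1,\dots,\mathcal A_p$, in this order. Start $\mathcal A_i$ and $M_i$ with any unassigned core. Apply Lemma 2 to the unassigned cores, with $\lambda=K'$ and with $Y$ the union of the cores of $\mathcal A_i$. In case (a), move the unassigned cores meeting $L$ into $\mathcal A_i$, add them and $L$ to $M_i$, and repeat. In case (b), the group is complete.

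Then $M_i$ is connected and $\bar c(M_i)\le4K'q(\mathcal A_i)$. Write $q_i$ and $q_{>i}$ for the weight in group $i$ and in the later groups. Lemma 2 gives
$$\bar c(L)\ge K'q_{>i}(L)\quad\text{for every connected $L$ meeting a core of }\mathcal A_i.\tag{1}$$

**Zones.** Initially let $Z_i$ consist of the vertices of the cores of $\mathcal A_i$. Apply Lemma 2 to $\mathcal A_i$ with $Y=W\setminus Z_i$ and $\lambda=K$. In case (a), add the vertices of $L$ to $Z_i$ and repeat. We end with moats for $\mathcal A_i$. (If $Z_i$ becomes $W$, let every moat be $\mathcal A_i$.)

Every vertex of $Z_i$ lies in a *witness*: a connected subgraph $L$ with $q_i(L)>0$ and $\bar c(L)\le4Kq_i(L)$. We may assume that $L$ contains each core it meets. By (1), a witness meets no core of an earlier group.

**Instances.** Let $Z_{>i}=\bigcup_{j>i}Z_j$. In $I_i$, keep the demand edges of $\mathcal A_i$ and the supply edges with an end in $Z_i$ and no end in $Z_{>i}$. Close all other edges.

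No edge is kept twice. Every core meeting $M_i$ belongs to $\mathcal A_i$ or to an earlier group, and the edges of earlier cores are closed in $I_i$. So $M_i$ is a skeleton with $c_i(M_i)\le(4K'+1)q(\mathcal A_i)$. This proves the first bound.

For the second, fix $i$. Let $d_1$ be the distance obtained from $d$ by closing the demand edges of all other groups. Let $d_2$ be the distance obtained by also closing all supply edges with an end in $Z_{>i}$.

**Claim.** *If $u$ lies in a core of $\mathcal A_i$, then $d_1(u,v)\le(1+\varepsilon)d_2(u,v)$ for every $v\in W$.*

Consider the witnesses $L$ of the zones $Z_j$, $j>i$, and put $m(L)=q_{>i}(L)$. The total $d_1$-length of $L$ is at most $\bar c(L)+m(L)\le5Km(L)$. Select pairwise disjoint witnesses greedily, by decreasing $m$. Assign each vertex of $Z_{>i}$ to a selected $L$ that meets the witness $L'$ of that vertex and has $m(L)\ge m(L')$. Two vertices assigned to $L$ then lie in a connected subgraph containing $L$ of $d_1$-length at most $15Km(L)$.

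Follow a $d_2$-shortest path from $u$ to $v$, of length $a$. On reaching a vertex assigned to some $L$, jump through such a subgraph to the last vertex of the path assigned to $L$. Outside the jumps, only the edges just before and after a jump can be longer for $d_1$ than for $d_2$. Each $L$ is used at most once. Let $m$ be the sum of $m(L)$ over those used.

We obtain a connected subgraph containing $u$ and $v$, of $d_1$-length at most $a+17Km$, and with $q_{>i}\ge m$. By (1), $K'm\le a+17Km$. Hence $17Km\le\varepsilon a$, which proves the Claim.

Now fix a maximum packing, and let $\mathcal B$ consist of its members whose demand edge is in group $i$. For $\mathcal B$ we have $\sigma\le d_1$; also $\bar d\le d_1$. Give each $S\in\mathcal B$ its own moat from the list of the core containing its demand edge. Replace $S$ by its intersection with the union of the cores in this moat. We get good subsets of the set $X$ of vertices of the cores of $\mathcal A_i$. Let $\sigma'$ refer to them.

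Take $u,v\in X$ and a shortest $u$–$v$ path in $I_i$, of length $a$. On edges with an end in $Z_i$, the lengths in $I_i$ are those defining $d_2$. If the path stays in $Z_i$, then
$$\sigma'(u,v)\le d_1(u,v)+\varepsilon\bar d(u,v)\le(1+\varepsilon)^2a .$$
Otherwise, apply the Claim to the part of the path before its first visit to $Y=W\setminus Z_i$ and to the part after its last visit. Counting all moats that contain $u$ or $v$ gives
$$\sigma'(u,v)\le\varepsilon\bigl(\bar d(u,Y)+\bar d(v,Y)\bigr)\le\varepsilon(1+\varepsilon)a .$$
Lemma 1 with $\eta=3\varepsilon$ yields $\nu(I_i)\ge(1-18\varepsilon)|\mathcal B|$. Summing over $i$ finishes the proof. ∎

## 4 From Skeletons to Hierarchies

In this section we remove the shortcuts across the faces of a skeleton $M$, and then decompose it recursively.

Write the boundary walk of a face $f$ of $M$ as a sequence $x_0,s_1,x_1,\dots,s_r,x_r$ of *corners* and *sides*, that is, of occurrences of vertices and edges. Here $x_0$ and $x_r$ are the same corner of $f$. Denote its vertex by $o_f$, and denote by $f[x,y]$ the part of the sequence between $x$ and $y$.

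A *chord* is a path or circuit of $\Gamma$ joining two corners of $f$ and otherwise drawn inside $f$. Let $d_f(x,y)$ be the least capacity of a chord between $x$ and $y$, or $\infty$ if there is none.

In each face we declare an initial and a final segment of the corners to be *base corners*. The sides within these two segments must be closed. The other corners are *ordinary*. With these choices, $M$ is *$\eta$-convex* if
$$\eta\,c(f[x,y])\le d_f(x,y)\quad\text{for all faces $f$ and ordinary corners }x,y.\tag{2}$$

A *hierarchy* is a rooted binary tree of subsets of $E(M)$, called *regions*. Its leaves are the single edges, and every other region is the disjoint union of its two children. It has *width* at most $t$ if, for each region $R$, at most $t$ corners of $M$ lie between a side in $R$ and a side not in $R$.

**Theorem 2.** *Let $k=1/\eta$ be a fixed integer, and let an instance with skeleton $M$ be given. In polynomial time one can construct $k$ collections of plane instances with the following properties.*

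- *Each instance has an $\eta$-convex skeleton with a hierarchy of width $O(k)$ and height $O_\eta(\log n)$.*
- *Within a collection, the skeletons have total capacity at most $c(M)$, and the union of multiflows of the instances is a multiflow of the given instance.*
- *For some collection, the optima sum to at least $\nu-4\eta\,c(M)$.*

*Proof.* Process each face of $M$, with $x_0$ and $x_r$ as its only base corners. If (2) fails, choose a violating pair $x_i,x_j$ with $j-i>0$ minimum. Close the edges of a shortest chord between them and add this chord to $M$.

The face splits in two. In the part bounded by $f[x_i,x_j]$ and the chord, start the sequence at $x_i$ and let the corners on the chord be the base corners. By minimality, this part satisfies (2). Continue with the other part, keeping $x_0$.

Charge each chord to the sides of $f[x_i,x_j]$. No side is charged twice, and the new sides have capacity $0$. So we close capacity at most $2\eta\,c(M)$ in total, and $c(M)$ does not change.

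Let $M^*$ be the plane dual of $M$. It arises from $G+H$ by contracting the connected subgraphs corresponding to the faces of $M$. Compute breadth-first levels in $M^*$. For $a=0,\dots,k-1$, let $D_a$ consist of the edges between levels $j$ and $j+1$ with $j\equiv a\pmod k$. The $a$-th collection consists of the components of $(G+H)-D_a$ that contain a demand edge.

The loads of a maximum packing on $M$ sum to at most $c(M)+\nu\le2c(M)$. So for some $a$, deleting $D_a$ loses at most $2\eta\,c(M)$.

Each of these components corresponds to a component $N$ of $M^*-D_a$. The dual $M'$ of $N$ is a skeleton for it, since no edge becomes a loop of $N$ by deletions. Each face of $M'$ is a face of $M$, with the same chords, in whose boundary walk the edges of $D_a$ have been contracted. Call a merged corner a base corner if one of its constituents was. Then (2) is preserved.

It remains to construct the hierarchy. The medial graph of $M'$, which is also that of $N$, has a node for each edge and a link for each corner. Its degrees are $4$. We show that its treewidth $w$ is $O(k)$.

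The graph $N$ lies in at most $k$ consecutive levels. Contract all earlier levels to one vertex and add it to $N$; this gives a plane graph of radius at most $k$. Draw the medial graph of that graph together with its vertex–edge incidence graph. The result is planar, has radius at most $2k+1$, and contains the medial graph of $N$ as a minor. Planar graphs of radius $\rho$ have treewidth at most $3\rho+1$ [16], so $w=O(k)$.

By [5], we can compute a rooted binary tree decomposition of the medial graph of width at most $3w+2$ and height $O(\log n)$. Assign each node to the highest bag containing it. Going upwards, at each bag unite the regions built below it, and then add the nodes assigned to the bag one at a time. Every link leaving one of these regions has an end in that bag. This gives the required width and height. ∎

## 5 From Hierarchies to Flows

We now solve the instances produced by Theorem 2, up to a small additive error.

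**Theorem 3.** *Fix $0<\eta\le1/6$. Suppose that we are given an $\eta$-convex skeleton $M$ with a hierarchy of width $t=O_\eta(1)$ and height at most $h=O_\eta(\log n)$. Then a packing of size at least $\nu-12\eta\,c(M)$ can be found in polynomial time.*

*Proof.* Since $n$ is only an upper bound, we may take it large in terms of $\eta$. Put $\Lambda=\log^2n$. As an argument of $\sigma$, a corner stands for its vertex.

**Constraints.** A constraint $(u,v,\ell)$ requires $\sigma(u,v)\le(1+\eta)\ell$. We impose three kinds, and attach each constraint to a region.

- (C1) $(u,v,c(e))$ for each supply edge $e=uv$ of $M$. It is attached to the leaf $\{e\}$.
- (C2) $(o_f,x,\min_y d_f(y,x))$ for each corner $x$ of a face $f$, where $y$ ranges over the base corners of $f$. It is attached to a leaf containing a side of $f$ at $x$.
- (C3) $(x,y,d_f(x,y))$ for distinct ordinary corners $x,y$ of $f$. It is attached to the lowest region containing the two sides that follow $x$ and $y$.

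Every packing satisfies these constraints. Conversely, they imply $\sigma\le(1+\eta)d$ on $V(M)$. Indeed, a supply path between vertices of $M$ splits into edges of $M$ and chords, and (C1) gives $\sigma(o_f,y)=0$ for base corners $y$. By Lemma 1, it suffices to find $\nu-6\eta\,c(M)$ good subsets of $V(M)$ satisfying the constraints.

For a region $R$, let $V(R)$ consist of the ends of its edges and the vertices $o_f$ of the faces having a side in $R$. A *partial solution* for $R$ is a family of subsets of $V(R)$, each cutting at most one demand edge of $R$, that satisfies the constraints attached to $R$ and its descendants. Subfamilies of partial solutions are partial solutions.

A face is *split* by $R$ if it has sides both in and outside $R$. The *arcs* of $R$ are the maximal runs of sides in $R$ in the sequences of the split faces. There are at most $t$ split faces and at most $t$ arcs.

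Let $\partial R=V(R)\cap V(E(M)\setminus R)$. A vertex of $\partial R$ either is $o_f$ for a split face, or is incident with edges both in and outside $R$. Hence $|\partial R|\le2t$.

**States.** A state for $R$ consists of the following data.

- A set of corners on the arcs of $R$, called *marks*, including the ends of all arcs. The marks divide the arcs into *pieces*.
- A *weight* for each piece. It is either $0$ or a power of $1+1/h$ between $1$ and $16n$.
- A multiset of *types*. The type of a set $S\subseteq V(R)$ records which marks and which vertices of $\partial R$ lie in $S$, and whether $S$ cuts a demand edge of $R$.

A partial solution *realises* the state if it has exactly these types, and the total load on the sides of each piece is at most the weight of the piece.

For a mark $x$, put $a(x)=x$ and $w(x)=0$. For any other corner $x$ on an arc, let $a(x)$ be the first corner of its piece and $w(x)$ the weight of that piece. Every realisation has $\sigma(x,a(x))\le w(x)$.

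For each face, fix a balanced binary tree of intervals of its sequence of sides, with single sides as leaves. Call these intervals *dyadic*. The *midpoint* of a non-leaf is the corner between its children.

A set of marks is *admissible* if it has $O_\eta(\log\log n)$ elements and, on each face, consists of ends and midpoints of the intervals of some subtree that contains the root and has $O_\eta(\log n)$ nodes. A binary tree has at most $4^s$ such subtrees with $s$ nodes. So there are polynomially many admissible sets of marks, each with polynomially many choices of weights. Here and below, the constants are those furnished by the analysis at the end of the proof.

**The dynamic program.** We store states with admissible marks, each with one realisation. At a leaf, $|V(R)|\le4$. We enumerate all partial solutions with at most $n$ members and store all such states that they realise.

Let $R$ have children $R_1,R_2$, and take a stored state for each. A *joint type* is a pair of types that agree on common vertices and do not both cut a demand edge. Choose a multiset $\mathcal T$ of at most $n$ joint types such that:

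- its two projections are contained in the multisets of the two states;
- it has $O_\eta(\log\log n)$ distinct elements;
- for some integer $u\ge1$, all multiplicities are multiples of $u$, and all but $O(t)$ of them are at most $2\Lambda u$.

The number of choices is $n^{O(t)}2^{O_\eta((\log\log n)^2)}$, which is polynomial.

Since $V(R_1)\cap V(R_2)\subseteq\partial R_1\cap\partial R_2$, we can glue members of the two realisations in pairs, as prescribed by $\mathcal T$. Unused members are dropped.

Every constraint attached to $R$ is of kind (C3), with $x$ on an arc of one child and $y$ on an arc of the other. We accept $\mathcal T$ if all of them pass the test
$$\sigma(a(x),a(y))+w(x)+w(y)\le(1+\eta)\,d_f(x,y).\tag{3}$$
The left side depends only on $\mathcal T$ and the two states, and it bounds $\sigma(x,y)$ from above. So the glued family is a partial solution for $R$.

For $R$ we allow every admissible set of marks in which each mark is a mark of a child, or lies inside a child's piece of weight $0$. The new types are then determined by $\mathcal T$. The weight of a new piece is the sum of the weights of the children's pieces sharing a side with it, rounded up to an allowed value. If there is no such value, the choice is rejected.

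A stored state is determined by the marks of the children, $\mathcal T$, and its own marks and weights. Thus the program runs in polynomial time. At the root we output the largest family of good sets contained in a stored realisation.

**A nearly optimal run.** Fix a cross-free maximum packing $\mathcal S$, and let $\mu$ denote its loads. Then $\mu(M)\le2c(M)$. For each face, lay its sides in order along an interval $[0,\mu(f)]$, giving each side the length $\mu$ of its edge. Corners get integer coordinates. From now on, lengths and distances along a face refer to this interval.

For ordinary corners $x,y$ we have
$$\mu(f[x,y])\le 3\,d_f(x,y)/\eta.\tag{4}$$
Indeed, by (2) the supply sides contribute at most $d_f(x,y)/\eta$. A demand edge lies on a circuit of $M$, so it occurs at most once on $f$. A member cutting a demand side of $f[x,y]$ therefore either cuts a supply side of it too, or separates $x$ from $y$. So the demand sides contribute at most $d_f(x,y)/\eta+d_f(x,y)$.

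Put $\kappa=192/\eta^2$ and $\beta=2\kappa+2$. A point of $[0,\mu(f)]$ *sees* a dyadic interval $J$ if its distance from $J$ is at most $\beta\mu(J)$. The intervals seen by a point form a subtree containing the root.

The points seeing $J$ have measure at most $(2\beta+1)\mu(J)$. So on average a point sees $O(\beta\log n)$ intervals. By Markov's inequality, all points outside a set of measure $\eta\mu(f)$ see $O(\beta\eta^{-1}\log n)$ intervals. Call these points *typical*. A side is *bad* if it has length $0$ or contains no typical point.

For a region $R$, put $\rho(R)=\mu(R)/\Lambda$. Discard from $\mathcal S$ every member that cuts

- a bad side, or
- for some region $R$, a side of an arc of $R$ lying entirely within distance $2\rho(R)$ of an end of that arc.

Let $\mathcal S'$ be the remaining family. We have discarded at most $2\eta\mu(M)+4t\sum_R\rho(R)$ members.

Next we define sets of corners $N_j$, for $j\in\mathbb Z$, on each face. A *$j$-window* is an interval $[\frac13+i2^j,\frac13+(i+1)2^j]\subseteq[0,\mu(f)]$ with $i\in\mathbb Z$. No corner is an end of a window. For each $j$-window, take the smallest dyadic interval $J$ containing all sides that meet the window. If $J$ is a single side, put both its ends into $N_j$. Otherwise put its midpoint into $N_j$; this corner lies in the window. These sets have four properties.

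1. $N_{j+1}\subseteq N_j$. A side covering a window covers both halves, and a chosen midpoint is chosen again by the half containing it.
2. Every corner of $N_j$ is an end or midpoint of a dyadic interval of length at least $2^j$.
3. Every corner has, weakly before it and weakly after it, a corner of $N_j\cup\{x_0,x_r\}$ within distance $2^{j+1}$. To see this, consider the next full window in each direction.
4. A segment of length $\beta2^j$ contains $O(\beta)$ corners of $N_j$.

For a corner $y$ on an arc of $R$, let $D(y)$ be its distance to the nearer end of the arc. Mark the ends of the arc. If some side of the arc is not bad, also mark the ends of the first and of the last such side; call these the *extreme sides*. Between the extreme sides, mark every $y$ such that, for some $j$,
$$y\in N_j,\qquad D(y)\le\beta2^j,\qquad 2^j>\rho(R)/(2\kappa).\tag{5}$$
At a leaf, let the weight of a piece be its total load under $\mathcal S'$, rounded up. Higher up, use the weights computed by the program.

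**Claim.**

a. *The marks are admissible.*

b. *The marks of each region are allowed by those of its children, and each weight is at most $4$ times the total load of its piece under $\mathcal S'$.*

c. *Every corner $x$ on an arc satisfies $w(x)\le16D(x)/\kappa$.*

For a, note that by property 1 the values of $j$ beyond the first with $2^j\ge2\mu(R)$ add no marks. This leaves $O(\log(\kappa\Lambda))$ values of $j$. By property 4, there are $O_\eta(\log\log n)$ marks.

Choose a typical point in each extreme side. A corner $y$ marked through (5) is within distance $D(y)\le\beta2^j$ of one of these points. That point sees the dyadic interval given by property 2. Each of the $O(t)$ other marks needs just one path from the root of the dyadic tree. This proves a.

For b, use induction from the leaves. Let $y$ be a mark of $R$ in the interior of an arc $A'$ of a child. If $y$ is an end of an extreme side for $R$, that side is also extreme in $A'$, so the child marks $y$. Otherwise $y$ satisfies (5) for $R$. It then satisfies (5) for the child, because neither $D(y)$ nor $\rho$ increases. So the child marks $y$, unless $y$ lies inside a piece consisting of bad sides, and such a piece has weight $0$.

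In particular, a child's piece of positive weight is never divided between two pieces of $R$. The weights therefore exceed the loads only through rounding, by a factor of at most $(1+1/h)^{h+1}\le4$. They are at most $8\mu(M)\le16n$, as required.

For c, we may assume that $x$ is unmarked and lies between the extreme sides, since otherwise $w(x)=0$. Put $D'=\max\{D(x),\rho(R)\}$, and choose $j$ with $2^j\le D'/\kappa<2^{j+1}$. Consider either of the two corners that property 3 provides for $x$. If it lies between the extreme sides, it satisfies (5), because $D'+2^{j+1}\le\beta2^j$. If not, an end of an extreme side is reached no later than it.

Hence the piece of $x$ lies within distance $2D'/\kappa$ of $x$. If $D(x)\ge\rho(R)$, its length is at most $4D(x)/\kappa$, and c follows from b. Otherwise it lies within distance $2\rho(R)$ of an end of the arc, so its weight is $0$. The Claim is proved.

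We now check that every subfamily of $\mathcal S'$ passes (3). The corners $x$ and $y$ lie on arcs of different children, so $f[x,y]$ contains an end of each of these arcs. By (4) and part c,
$$w(x),\,w(y)\le\frac{48\,d_f(x,y)}{\eta\kappa}=\frac\eta4\,d_f(x,y).$$
As $\sigma(a(x),a(y))\le d_f(x,y)+w(x)+w(y)$, inequality (3) follows.

It remains to round the multiplicities. Regard the members of $\mathcal S'$ as distinct objects, and put $\mathcal S_R=\mathcal S'$ at the leaves. For a region $R$ with children $R_1,R_2$, let $u=\max\{1,\lfloor\rho(R)\rfloor\}$. Obtain $\mathcal S_R$ from $\mathcal S_{R_1}\cap\mathcal S_{R_2}$ by removing at most $u-1$ members of each joint type, so that all multiplicities become multiples of $u$.

A cross-free family has $O(s)$ distinct traces on a set of $s$ vertices. So only $O_\eta(\log\log n)$ joint types occur. A member that separates two marks of one arc cuts an edge of $R$, so its joint type has multiplicity at most $\mu(R)\le2\Lambda u$. Every other joint type is determined by a trace on $O(t)$ vertices and two bits, so there are $O(t)$ of them.

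Thus the joint types of $\mathcal S_R$ form a legal choice of $\mathcal T$. By induction, the program stores the state of $\mathcal S_R$ for every region $R$.

Finally, $\sum_R\rho(R)\le(h+1)\mu(M)/\Lambda$. For large $n$, the number of members discarded or removed is therefore at most
$$2\eta\mu(M)+O_\eta(\log\log n)\sum_R\rho(R)\le3\eta\mu(M)\le6\eta\,c(M).$$
So the program outputs at least $\nu-6\eta\,c(M)$ good sets, as required. ∎

## 6 From Fractional to Integer and Half-Integer

The scheme compares its output with $\nu$. In this section we compare $\nu$ and $\nu_{1/2}$ with the fractional optimum.

**Theorem 4.** *Every plane instance with integer capacities satisfies $\nu\ge\nu^*/3$ and $\nu_{1/2}\ge2\nu^*/3$.*

*Proof.* Subdivide the supply edges of $\Gamma$ so that all capacities are $0$ or $1$. Represent an optimal laminar fractional packing by a rooted tree $T$, in which the edge of each set has the value of that set as its length. The total length is $\nu^*$. The sets cutting a given supply edge form a path of length at most $1$.

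Let $\ell$ be the number of minimal sets, that is, of leaves of $T$. These sets are disjoint. Replace each by its connected component in $\Gamma$ that is incident with its demand edge. Every edge is cut by at most two of them, so $\nu_{1/2}\ge\ell/2$. Contracting them shows that their adjacency graph is planar. As in [8], the four-colour theorem [1] then gives $\nu\ge\ell/4$.

Let $r\in\{1,2\}$, and view $T$ as a metric tree. Call a point *deep* if it has a descendant at distance $1/(2r)$. The other points have total length at most $\ell/(2r)$. Choose $\theta\in[0,1/r)$ uniformly, and take all deep points whose depth is congruent to $\theta$ modulo $1/r$. Their expected number is at least $r\nu^*-\ell/2$. Replace each of them by one descendant at distance $1/(2r)$.

Any two of the new points are at distance at least $1/r$. Indeed, either their depths differ by that much, or they have the same depth and distinct ancestors at distance $1/(2r)$. Almost surely all of them are interior to edges of $T$. So a path of whole edges of length at most $1$ contains at most $r$ of them.

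Giving the value $1/r$ to the set corresponding to each point is therefore feasible. We obtain
$$\nu\ge\nu^*-\ell/2,\qquad \nu_{1/2}\ge\nu^*-\ell/4 .$$
Substituting $\ell\le4\nu$ in the first inequality and $\ell\le2\nu_{1/2}$ in the second proves the theorem. ∎

## 7 Conclusions

Putting the sections together gives the following.

**Theorem 5.** *Maximum integer multiflow and maximum half-integer multiflow in plane instances both admit polynomial-time approximation schemes. Moreover, $\nu\ge\nu^*/3$ and $\nu_{1/2}\ge2\nu^*/3$ for all plane instances.*

*Proof.* Apply Theorem 1. To each $I_i$ apply Theorem 2 with $\eta=\varepsilon^3$, run Theorem 3 on every resulting instance, and keep the best collection. The union of the flows found is feasible. Its value falls short of $\nu$ by at most
$$18\varepsilon\nu+16\eta\sum_ic_i(M_i)=O(\varepsilon)\,\nu .$$
Rescaling $\varepsilon$ gives the first scheme. Running it with capacities $2c$ and halving the result gives the second. The inequalities are Theorem 4. ∎

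**a. Approximation.** The integer problem is NP-hard with unit capacities, so it has no fully polynomial scheme unless P = NP. In this sense Theorem 5 settles its approximability. The exponent of our running time depends on $\varepsilon$, and we do not know whether this can be avoided. The complexity of computing $\nu_{1/2}$ exactly is not decided here.

**b. Integrality gaps.** We have not determined these. Together with the examples of [8], Theorem 4 places $\inf\nu/\nu^*$ in $[1/3,1/2]$ and $\inf\nu_{1/2}/\nu^*$ in $[2/3,3/4]$.

**c. Flow-cut gap.** We do not improve the worst ratio of a minimum multicut to $\nu$. It remains between $2$ and $4$ [7, 8].

| Guarantee | In [8] | Best earlier bound | This paper |
|---|---|---|---|
| Approximation ratio, integer | $1/4$ | $1/(3+\varepsilon)$ [19] | $1-\varepsilon$ |
| Approximation ratio, half-integer | $1/2$ | $1/2$ [8] | $1-\varepsilon$ |
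| $\nu/\nu^*$ | $1/4$ | $\approx0.287$ [17] | $1/3$ |
| $\nu_{1/2}/\nu^*$ | $1/2$ | $1/2$ [8] | $2/3$ |
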